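\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\MP}{\mathbf P}
\newcommand{\ME}{\mathbf E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\CD}{\mathcal D}
\newcommand{\mP}{\mathbf p}
\newcommand{\md}{\mathrm d}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exm}{Example}

\begin{document}

\title[Absence of multicollisions: a short proof]{A Short Proof of Absence of Multicollisions\\ for Competing Brownian Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


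\begin{abstract}
Take finitely many Brownian particles on the line, with coefficients assigned by rank.
Bruggeman and Sarantsev gave conditions under which a prescribed pattern of collisions a.s.
never occurs. We prove their theorem by applying It\^o's formula to three explicit functions.
The proof gives more: patterns with several separate clusters need no condition, and a single
cluster needs only one inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A brief preview of results}

Let $N$ particles move on the line so that the $k$th one from the left, denoted by $Y_k$,
has drift $g_k$ and diffusion coefficient $\si_k^2>0$. When two particles cross, they swap
coefficients. These are \emph{competing Brownian particles}; precise definitions are in
Section~2. We ask when an event such as
\[
Y_1(t)=Y_2(t)=Y_3(t),\qquad Y_4(t)=Y_5(t)
\]
a.s. occurs at no time $t>0$. The main theorem of Bruggeman and Sarantsev \cite{BS}, restated
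below as Theorem~\ref{thm:BS}, gives a sufficient condition for every event of this kind.
The purpose of this note is to give a short, self-contained proof of it.

We obtain it from a stronger statement, Theorem~\ref{thm:main}. Here is a special case.

\begin{thm}\label{thm:preview}
Let $N\ge4$ and $\max(\si_1^2,\si_N^2)\le\si_2^2+\ldots+\si_{N-1}^2$. Then a.s. there is no
$t>0$ with $Y_1(t)=\ldots=Y_N(t)$.
\end{thm}

For $N=4$, this was shown in \cite[Theorem 1.3]{BS} with $\si_1^2+\si_4^2$ in place of the
maximum. No extension to $N\ge5$ was found there.

\subsection{Relation to previous results}

Triple collisions were studied in \cite{IK,IKS,KPS}. Sarantsev \cite{S} proved that they are
a.s. absent exactly when the sequence $(\si_k^2)$ is concave. For three particles, this comes
from the theorem of Varadhan and Williams \cite{VW} on reflected Brownian motion in a wedge.

The proof in \cite{BS} treats the gaps between particles as a reflected Brownian motion in an
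orthant. It compares a time-changed quadratic form with a squared Bessel process, and passes
from the corner to the edges by induction on the dimension. It then estimates the form entry
by entry, using the inverse of the reflection matrix. The three-particle criterion is quoted.
None of these steps is needed here. We do not reprove the results of \cite[Section 3]{BS} on
general reflection matrices.

The closest later work is by Ichiba and Sarantsev \cite{IS}. They give a short proof of a
different sufficient condition, which does not contain the theorem of \cite{BS}. Like
\cite{IKS} and \cite{BS}, they rely on the sum of squared distances from the particles to
their mean.

Several of our ingredients are borrowed. Proving that a process stays positive by taking its
logarithm is McKean's argument \cite{McK}; C\'epa and L\'epingle \cite{CL} applied it to
clusters of repelling particles. Isolating a cluster from a rational time onward is taken from
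\cite[Lemma 2.4]{IS}. The function in Lemma~\ref{lem:three} is the function $\log r+c\theta$ of
\cite{VW}, written in coordinates which make it easy to check. Quadratic forms adapted to the
coefficients $\si_k$ appear in \cite{KPS} and in the proof of \cite[Theorem 1.3]{BS}. To our
knowledge, Lemma~\ref{lem:two} and the choice of masses in Lemma~\ref{lem:many} are new.

\subsection{Outline of the proofs}

To exclude a collision, we find a function of the ranked particles which equals $-\infty$ at
this collision and is a local submartingale before it. There are three cases.

If two separate clusters collapse together, we use the logarithm of a sum of squares of their
two widths. This works for all coefficients, so every hypothesis of \cite{BS} which couples
different clusters can be dropped. For one cluster of three particles, we solve a first-order
linear ODE. For one cluster of four or more, we use the logarithm of its moment of inertia,
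after \emph{making the two outer particles heavier}. Collisions inside the cluster can then
only increase this function. The extra mass is chosen so that a termwise bound replaces the
matrix estimates of \cite{BS}.

\subsection{Motivation}

These systems serve as models of stock markets \cite{BFK}. Collisions matter for their
construction: weak solutions always exist and are unique in law \cite{BP}, while the strong
solution of \cite{IKS} is built only up to the first triple collision.

\subsection{Organization of the paper}

Section~2 states the theorems and gives examples. Section~3 proves a general criterion for
avoiding a collision. Section~4 constructs the three functions and deduces the theorems. The
Appendix derives the standard equation for the ranked particles.

\section{Formal Definitions and Main Results}

\subsection{Notation}

We write $\pa_p$ for $\pa/\pa y_p$. A \emph{discrete interval} is a nonempty finite set of
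consecutive integers. For such a set $I$, let $\ol I:=I\cup\{1+\max I\}$. Put
\[
\CW:=\{y\in\BR^N\mid y_1\le\ldots\le y_N\},\qquad
I(y):=\{k\mid y_k=y_{k+1}\}\ \ \mbox{for}\ y\in\CW.
\]

\subsection{Definitions}

Fix $N\ge2$, $g_1,\ldots,g_N\in\BR$ and $\si_1,\ldots,\si_N>0$. Let $W_1,\ldots,W_N$ be
independent standard Brownian motions with respect to a filtration satisfying the usual
conditions.

\begin{defn}
A \emph{system of competing Brownian particles} is a continuous adapted process
$(X_1,\ldots,X_N)$, with any initial value, such that
\begin{equation}\label{eq:SDE}
\md X_i(t)=\sum_{k=1}^N1(\mP_t(k)=i)\bigl(g_k\,\md t+\si_k\,\md W_i(t)\bigr),\qquad i=1,\ldots,N.
\end{equation}
Here the permutation $\mP_t$ lists the names $i$ in increasing order of $X_i(t)$, with the
smaller name first in case of a tie. The \emph{ranked particles} $Y_k(t):=X_{\mP_t(k)}(t)$ form
a continuous $\CW$-valued process $Y$.
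\end{defn}

\begin{defn}
A \emph{pattern} is a nonempty set $J\subseteq\{1,\ldots,N-1\}$. The system has a
\emph{multicollision with pattern $J$} at time $t$ if $J\subseteq I(Y(t))$. For
$J=\{1,\ldots,N-1\}$, this is a \emph{total collision}. The system \emph{avoids} $J$ if a.s.
it has no such multicollision at any $t>0$.
\end{defn}

\subsection{The conditions of Bruggeman and Sarantsev}

For $\al\in\BR^M$ and $1\le l\le M-1$, let
\[
c_l(\al):=-\frac{2(M-1)}M\al_1^2+\frac{2(M+1)}M\sum_{p=2}^l\al_p^2
+\frac{2(M-1)(M-l)-4l}{(M-l)M}\sum_{p=l+1}^M\al_p^2 .
\]
With $\al^{\leftarrow}:=(\al_M,\ldots,\al_1)$, set
\[
\CP(\al):=\min_{1\le l\le M-1}\min\bigl(c_l(\al),c_l(\al^{\leftarrow})\bigr),\qquad
\CT(\al):=\frac{2(M-1)}M\sum_{p=1}^M\al_p^2 .
\]
For a discrete interval $K$ of ranks, $\CP(K)$ and $\CT(K)$ denote the values at
$\al=(\si_p)_{p\in K}$.

\begin{defn}
Split a pattern $I$ into its maximal discrete intervals $I_1,\ldots,I_r$.
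\emph{Assumption (A)} for $I$ requires
\[
\CP(\ol I_i)+\sum_{j\ne i}\CT(\ol I_j)\ge0,\qquad i=1,\ldots,r.
\]
\emph{Assumption (B)} for $I$ requires at least one of the following:
\begin{itemize}
\item two of the sets $I_j$ are singletons;
\item some $I_j$ equals $\{k-1,k\}$, where $\si_{k-1}^2+\si_{k+1}^2\le2\si_k^2$;
\item some nonempty union of the sets $I_j$ satisfies (A).
\end{itemize}
\end{defn}

The following statement combines the two main theorems of \cite{BS}.

\begin{thm}[Bruggeman and Sarantsev]\label{thm:BS}
Let $J$ be a pattern. If every pattern $I\supseteq J$ satisfies (B), then the system avoids
$J$. In particular, if $\CP(\si_1,\ldots,\si_N)\ge0$, then a.s. there is no total collision at
any $t>0$.
\end{thm}

\subsection{A weaker sufficient condition}

A pattern $I=\{k,\ldots,l-1\}$ describes one cluster, with ranks $k,\ldots,l$. We attach to it
the numbers
\begin{equation}\label{eq:abS}
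M:=l-k+1,\quad a:=\max(\si_k^2,\si_l^2),\quad b:=\min(\si_k^2,\si_l^2),\quad
S:=\sum_{k<p<l}\si_p^2 .
\end{equation}

\begin{defn}
The discrete interval $I$ satisfies \emph{assumption (C)} if either
\[
M=3\ \ \mbox{and}\ \ a+b\le2S,\qquad\mbox{or}\qquad
M\ge4\ \ \mbox{and}\ \ (a-S)(a+b)\le(M-3)Sb .
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $J$ be a pattern. If every discrete interval $I$ with
$J\subseteq I\subseteq\{1,\ldots,N-1\}$ satisfies (C), then the system avoids $J$.
\end{thm}

For $M\ge4$, assumption (C) holds whenever $a\le S$. Thus Theorem~\ref{thm:preview} is a
special case.

\subsection{Examples}

\begin{exm}
Let $N=4$ and $(\si_1^2,\ldots,\si_4^2)=(4,3,1,1)$. For $I=\{1,2,3\}$ we have $a=S=4$, so the
system avoids the patterns $\{1,2,3\}$ and $\{1,3\}$. Theorem~\ref{thm:BS} does not apply,
because $c_1(\si_1,\ldots,\si_4)=-1/6$.
\end{exm}

\begin{exm}
Suppose $(\si_k^2)$ is concave. Then (C) holds for $M=3$. For $M\ge4$, we have
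$a+b\le\si_{k+1}^2+\si_{l-1}^2\le S$. Hence every pattern with two elements is avoided, which is
the sufficiency part of the criterion in \cite{S}.
\end{exm}

\begin{exm}
Suppose $n\ge4$ and $\max_k\si_k^2\le(n-2)\min_k\si_k^2$. Then $a\le S$ whenever $M\ge n$, so
a.s. no $n$ particles meet at a positive time. This improves the constant $(n-1)/2$ in
\cite[Theorem 1.1]{IS}.
\end{exm}

\section{Barriers for Ranked Particles}

\subsection{Definitions}

We use the following well-known description of $Y$; see \cite{BFK,BG} and
\cite[Section 2]{IKS}. A proof is included in the Appendix.

\begin{lemma}\label{lem:ranks}
There are independent standard Brownian motions $B_1,\ldots,B_N$ and continuous adapted
nondecreasing processes $L_1,\ldots,L_{N-1}$ such that $L_k$ grows only when $Y_k=Y_{k+1}$,
and, with $L_0=L_N=0$,
\begin{equation}\label{eq:ranks}
\md Y_k=g_k\,\md t+\si_k\,\md B_k+\md L_{k-1}-\md L_k,\qquad k=1,\ldots,N.
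\end{equation}
\end{lemma}

\begin{defn}
A \emph{barrier} for a pattern $I$ is a continuous function $h:\CW\to[-\infty,\infty)$ which
has a $C^2$ extension to a neighborhood of $\CD:=\{h>-\infty\}$ in $\BR^N$, and satisfies:
\begin{enumerate}
\item[(i)] $h(y)=-\infty$ if $I(y)=I$, and $h(y)>-\infty$ if $I(y)=\varnothing$;
\item[(ii)] $\sum_p\si_p^2\,\pa_p^2h\ge0$ on $\CD$;
\item[(iii)] $\pa_{k+1}h(y)\ge\pa_kh(y)$ whenever $y\in\CD$, $k\in I$ and $y_k=y_{k+1}$.
\end{enumerate}
\end{defn}

\subsection{The criterion}

\begin{thm}\label{thm:barrier}
If a pattern $I$ has a barrier, then a.s. $I(Y(t))\ne I$ for all $t>0$.
\end{thm}

\begin{proof}
It is enough to consider a bounded time interval $[0,T]$. By Girsanov's theorem, we may assume
that all $g_k$ in \eqref{eq:ranks} vanish. Fix a rational $s\in[0,T)$ and integers $r>n\ge1$.
Let $E:=\{|h(Y(s))|<n\}$, and define
\begin{align*}
\tau&:=T\wedge\inf\{t\ge s\mid h(Y(t))\ge n\ \mbox{ or }\ I(Y(t))\not\subseteq I\},\\
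\tau_r&:=\tau\wedge\inf\{t\ge s\mid h(Y(t))\le-r\}.
\end{align*}
On $E$, during $[s,\tau_r]$, the process $h(Y)$ stays in $[-r,n]$, and $L_k$ is constant for
$k\notin I$. There, It\^o's formula gives
\[
\md h(Y)=\sum_p\si_p\,\pa_ph\,\md B_p+\frac12\sum_p\si_p^2\,\pa_p^2h\,\md t
+\sum_{k\in I}(\pa_{k+1}h-\pa_kh)\,\md L_k .
\]
By (ii) and (iii), the process $1_E\,h(Y(t\wedge\tau_r))$, $t\ge s$, is a local submartingale.
Being bounded, it is a submartingale. Let $G_{s,n}$ be the event that $E$ occurs and $h(Y)$
reaches $-\infty$ during $[s,\tau]$. On this event $h(Y(\tau_r))=-r$, so
\[
-n\le\ME\bigl[1_E\,h(Y(\tau_r))\bigr]\le n-r\,\MP(G_{s,n}).
\]
Letting $r\to\infty$, we get $\MP(G_{s,n})=0$.

Each gap $Y_{k+1}-Y_k$ has quadratic variation $(\si_k^2+\si_{k+1}^2)t$, so a.s. it does not
vanish on any time interval. Hence the times without ties a.s. form a dense open set. Take a
path with this property, and suppose $I(Y(t))=I$ for some $t\in(0,T]$. Choose a rational $s<t$
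without ties, so close to $t$ that the gaps with $k\notin I$ stay positive on $[s,t]$. By (i),
$h(Y(s))$ is finite and $h(Y(t))=-\infty$. For large $n$ we have $t\le\tau$, and $G_{s,n}$
occurs. Since there are only countably many of these null events, the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{thm:BS} and~\ref{thm:main}}

We construct three barriers, with the convention $\log0=-\infty$. In each case, property (i)
and the required regularity are clear from the formula, so we check (ii) and (iii). In
Lemmas~\ref{lem:three} and~\ref{lem:many}, the barrier depends only on the coordinates in
$\ol I$, which we relabel as $1,\ldots,M$.

\subsection{Two or more clusters}

\begin{lemma}\label{lem:two}
Every pattern $I$ which is not a discrete interval has a barrier.
\end{lemma}

\begin{proof}
Let $\{k,\ldots,l-1\}$ and $\{k',\ldots,l'-1\}$ be two maximal discrete intervals in $I$, so
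that $k<l<k'<l'$. Put
\[
h:=\log(\xi^2+\eta^2),\qquad
\xi:=\frac{y_l-y_k}{\sqrt{\si_k^2+\si_l^2}},\qquad
\eta:=\frac{y_{l'}-y_{k'}}{\sqrt{\si_{k'}^2+\si_{l'}^2}} .
\]
Then $\sum_p\si_p^2\pa_p^2h=(\pa_\xi^2+\pa_\eta^2)\log(\xi^2+\eta^2)=0$, which gives (ii).
Since $\xi\ge0$, we have $\pa_kh\le0\le\pa_lh$, while $\pa_ph=0$ for $k<p<l$. Thus $\pa_ph$ is
nondecreasing in $p\in\{k,\ldots,l\}$. The same holds on $\{k',\ldots,l'\}$. For any remaining
$j\in I$, both $\pa_jh$ and $\pa_{j+1}h$ vanish. This gives (iii).
\end{proof}

\subsection{One cluster of three particles}

\begin{lemma}\label{lem:three}
A discrete interval with $M=3$ which satisfies (C) has a barrier.
\end{lemma}

\begin{proof}
Let $\rho:=y_3-y_1$ and, for $\rho>0$, let $u:=(y_2-y_1)/\rho\in[0,1]$. Define a smooth function
$f$ on $\BR$ by $f(0)=0$ and
\[
q(u)f'(u)=(\si_1^2+\si_3^2)u-\tfrac12(\si_1^2+\si_2^2),\qquad
q(u):=\si_1^2(1-u)^2+\si_2^2+\si_3^2u^2 .
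\]
Put $h:=\log\rho+f(u)$ for $\rho>0$, and $h:=-\infty$ for $\rho=0$. Differentiating, we get
\begin{align*}
\rho\,(\pa_1h,\ \pa_2h,\ \pa_3h)&=\bigl(-1-(1-u)f',\ \ f',\ \ 1-uf'\bigr),\\
\rho^2(\pa_1^2h,\ \pa_2^2h,\ \pa_3^2h)&=\bigl(-1+((1-u)^2f')',\ \ f'',\ \ -1+(u^2f')'\bigr).
\end{align*}
Hence $\rho^2\sum_p\si_p^2\pa_p^2h=(qf')'-\si_1^2-\si_3^2=0$, which gives (ii). The faces
$y_1=y_2$ and $y_2=y_3$ correspond to $u=0$ and $u=1$. On them we have, respectively,
\[
\rho(\pa_2h-\pa_1h)=1+2f'(0)=0,\qquad
\rho(\pa_3h-\pa_2h)=1-2f'(1)=\frac{2\si_2^2-\si_1^2-\si_3^2}{\si_2^2+\si_3^2}\ge0 .
\]
This gives (iii).
\end{proof}

\subsection{One cluster of four or more particles}

\begin{lemma}\label{lem:many}
A discrete interval with $M\ge4$ which satisfies (C) has a barrier.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:abS}, let $\la:=\max(a,S)$. Give the particles the masses
\[
w_1:=\la/\si_1^2,\qquad w_2=\ldots=w_{M-1}:=1,\qquad w_M:=\la/\si_M^2 .
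\]
Then $w_1,w_M\ge1$, and $w_p\si_p^2\le\la$ for every $p$. Write $\mu:=w_1+w_M$, so the total
mass is $w:=\mu+M-2$. Put
\[
h:=\log F,\qquad F:=\sum_{p=1}^Mw_p(y_p-\ol y)^2,\qquad \ol y:=\frac1w\sum_{p=1}^Mw_py_p .
\]
We have $\pa_pF=2w_p(y_p-\ol y)$ and $\pa_p^2F=2w_p(1-w_p/w)$. If $y_p=y_{p+1}$, then
\[
\pa_{p+1}F-\pa_pF=2(w_{p+1}-w_p)(y_p-\ol y).
\]
Both factors in parentheses are nonpositive for $p=1$, and both are nonnegative for $p=M-1$.
For all other $p$, the first one is zero. This gives (iii).

Next, the bound $w_p\si_p^2\le\la$ and the definition of the masses yield
\[
\sum_p\si_p^2(\pa_pF)^2\le4\la F,\qquad
\sum_p\si_p^2\,\pa_p^2F=2\Bigl(2\la+S-\frac{\la\mu+S}w\Bigr).
\]
Since $\pa_p^2h=\pa_p^2F/F-(\pa_pF)^2/F^2$, it follows that
\[
\sum_p\si_p^2\,\pa_p^2h\ \ge\ \frac2F\Bigl(S-\frac{\la\mu+S}w\Bigr)
=\frac{2}{wF}\bigl[(M-3)S-(\la-S)\mu\bigr].
\]
If $a\le S$, then $\la=S$ and the bracket is positive. Otherwise $\la=a$ and $\mu=(a+b)/b$, so
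the bracket is nonnegative by (C). This gives (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:two}, \ref{lem:three} and~\ref{lem:many}, every pattern $I\supseteq J$ has a
barrier. There are finitely many such patterns. By Theorem~\ref{thm:barrier}, a.s. $I(Y(t))$
equals none of them at any $t>0$. \qed

\subsection{Proof of Theorem~\ref{thm:BS}}

By Theorem~\ref{thm:main}, it suffices to show that (B) implies (C) for a discrete interval $I$.
Here $r=1$, so the first alternative in (B) is impossible. The second one is exactly (C) with
$M=3$. The third one says that $\CP(\ol I)\ge0$. This forces $M\ge3$, since
$c_1(\al)=-\al_1^2-\al_2^2$ for $M=2$.

Let $m:=M-1$. Orient $\al=(\si_p)_{p\in\ol I}$ so that $\al_1^2=a$. The inequalities
$c_{M-1}(\al)\ge0$ and $c_1(\al)\ge0$ read
\[
a+b\le\Bigl(1+\frac2m\Bigr)S,\qquad a\le\Bigl(1-\frac2{m^2}\Bigr)(S+b).
\]
For $M=3$, the first of them is (C). For $M\ge4$, the first gives $b\le S$, and then the second
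gives $a-S\le(1-4/m^2)b$. Therefore
\[
(a-S)(a+b)\le\Bigl(1-\frac4{m^2}\Bigr)\Bigl(1+\frac2m\Bigr)Sb
=\frac{(m+2)^2}{m^3}\,(M-3)Sb\le(M-3)Sb,
\]
because $(m+2)^2\le m^3$ for $m\ge3$. So (C) holds. The statement on total collisions is the
case $J=\{1,\ldots,N-1\}$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:ranks}}

By L\'evy's theorem, the processes
\[
B_k(t):=\sum_{i=1}^N\int_0^t1(\mP_s(k)=i)\,\md W_i(s),\qquad k=1,\ldots,N,
\]
are independent standard Brownian motions. For continuous semimartingales $U$ and $V$, Tanaka's
formula gives
\[
\md(U\wedge V)=1(U\le V)\,\md U+1(U>V)\,\md V-\md K,
\]
with $K$ continuous and nondecreasing. By induction, the minimum of a finite list of continuous
semimartingales has the differential of the first member attaining it, minus that of a
continuous nondecreasing process.

Apply this to the sums $\sum_{i\in C}X_i$ with $|C|=k$, listed in nondecreasing order of
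$\sum_{i\in C}i$. Their minimum is $Y_1+\ldots+Y_k$. By the rule for ties, the first set
attaining it at time $t$ is $C_t:=\{\mP_t(1),\ldots,\mP_t(k)\}$. Thus, by \eqref{eq:SDE},
\[
\md(Y_1+\ldots+Y_k)=\sum_{i=1}^N1(i\in C_t)\,\md X_i-\md L_k
=\sum_{j=1}^k(g_j\,\md t+\si_j\,\md B_j)-\md L_k,
\]
where $L_k$ is continuous, adapted and nondecreasing, and $L_N=0$. On a time interval where
$Y_k<Y_{k+1}$, the set $C_t$ does not change, so the first equality shows that $L_k$ is constant
there. Subtracting the equations for $k$ and $k-1$ gives \eqref{eq:ranks}. \qed

\end{document}
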